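# Absolute negative mobility of a classical wave-particle entity at high memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walking droplet and its wave can drift against a constant force $F$. Outside the steady walking regime, this absolute negative mobility (ANM) has been seen only in simulations, in narrow parameter windows. We prove that it occurs on an unbounded region of parameter space. For a sinusoidal wave form, every dimensionless mass $\kappa<1$ and all large wave couplings $\beta$, a stable oscillation drifts backward at every force up to a computable fraction of $\beta$. Its mobility is given by elliptic integrals. No trajectory drifts backward when $F\ge(\beta-1)/2$, and the stable oscillations attain this limit asymptotically. We also prove that stable backward oscillations exist for the Bessel wave form of the hydrodynamic model, at parameters where all backward steady states are unstable.

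*Introduction.* Near equilibrium, a particle moves on average in the direction in which it is pushed. Far from equilibrium it can move the opposite way, an effect called absolute negative mobility (ANM). It has been predicted for driven Brownian particles [1,2] and measured in microfluidic channels [3].

A droplet bouncing on a vibrating bath is propelled by the waves it has generated [4,5]. Oza, Rosales and Bush derived its trajectory equation, in which the wave form is a Bessel function [6]. In one dimension, with a cosine in place of the Bessel function, the equation reduces to the Lorenz system [7–9]. Valani added a constant force to this reduced model, found stable backward steady states, and observed windows of unsteady ANM in simulations [10]. Valani and Dandogbessi traced giant negative mobility, again numerically, to bands of asymmetric limit cycles within the chaotic regime. They found that strong spatial decay of the waves appears to suppress that mechanism [11]. To our knowledge, there has been no proof of unsteady ANM in these models, no formula for the drift, and no bound on the force that unsteady motion can oppose.

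This Letter supplies all three. Our starting point is the symmetric periodic orbit of the unforced Lorenz system at large Rayleigh number, whose existence and stability are known [12–14]. We show that its mobility is negative, and we construct stable backward oscillations up to forces as large as the wave force itself. We then treat the Bessel model, whose unforced oscillations were studied in Refs. [9,15]. The proofs are in the Supplemental Material.

*Theoretical model.* The particle position obeys [6,10]

$$\kappa\ddot x+\dot x=F-\beta\int_{-\infty}^{t}W'\big(x(t)-x(s)\big)e^{-(t-s)}\,ds,\tag{1}$$

with $\kappa,\beta>0$. High memory corresponds to large $\beta$. Write the wave form as $W(x)=\int e^{i\nu x}d\mu(\nu)$. For $W=\cos$, the measure $\mu$ has mass $1/2$ at $\nu=\pm1$. For $W=J_0$, it is $d\nu/(\pi\sqrt{1-\nu^2})$ on $[-1,1]$. In terms of $X=\dot x$ and $w_\nu=\int_{-\infty}^te^{i\nu(x(t)-x(s))}e^{-(t-s)}ds$, Eq. (1) is

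$$\kappa\dot X=F-X-\beta\int i\nu\,w_\nu\,d\mu,\qquad \dot w_\nu=1-w_\nu+i\nu Xw_\nu.\tag{2}$$

For the cosine, setting $\beta w_1=\beta-Z+iY$ gives the system of Ref. [10]:

$$\kappa\dot X=Y-X+F,\qquad \dot Y=\beta X-XZ-Y,\qquad \dot Z=XY-Z.\tag{3}$$

The drift $U$ is the long-time average of $X$. As in Ref. [10], ANM means $U<0<F$. An *oscillating state* is a nonconstant periodic solution of Eq. (2). We call it *stable* if it is orbitally asymptotically stable. All nearby initial conditions then have the same drift.

*Steady solutions and a bound on the force.* If $\kappa<1/2$ and $\beta>(1+4\kappa)/[\kappa(1-2\kappa)]$, every backward steady state of Eq. (3) is unstable at every $F>0$. Any stable ANM there must be unsteady. The following bound covers steady, periodic and chaotic motion alike.

**Theorem 1.** *For $\beta\ge1$ and $F>0$, every solution of Eq. (3) satisfies*

$$\liminf_{t\to\infty}\frac1t\int_0^tX\,dt'\ \ge\ F-\frac{(\beta-1)^2}{4F}.\tag{4}$$

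*In particular, ANM requires $F<(\beta-1)/2$.*

*Anomalous transport in the unsteady regime.* For $u>0$ let $G_u(\varphi)=1-\cos\varphi-u(\varphi-\sin\varphi)$, and let $M$ be its first positive zero. Define

$$\frac1{\kappa_s(u)}=1+u\,\frac{\int_0^M\varphi\,G_u^{-1/2}\,d\varphi}{\int_0^MG_u^{1/2}\,d\varphi}.\tag{5}$$

The function $\kappa_s$ decreases strictly from $1$ to $0$. For $0<\kappa<1$ we can therefore set

$$f_*(\kappa)=\frac{u}{1+u^2},\qquad\text{where }\kappa_s(u)=\kappa.\tag{6}$$

**Theorem 2.** *Let $0<\kappa<1$ and $0<f_1<f_*(\kappa)$. There is a $\beta_0$ such that, for all $\beta>\beta_0$ and all $0<F\le f_1\beta$, Eq. (3) has a stable oscillating state with $U<0$.*

*For small $F/\beta$ these states form a smooth branch through a state of zero drift at $F=0$, and*

$$U=-\frac{F}{\beta c^2}\Big[1+O\big(\beta^{-1/2}+F^2/\beta^2\big)\Big].\tag{7}$$

*Here $c=1-2E(m)/K(m)$, with $E$ and $K$ the complete elliptic integrals, and the parameter $m$ is the unique solution with $c>0$ of*

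$$\kappa=\frac{2c\,(2m-1-c)}{1-c^2}.\tag{8}$$

This is ANM in the strict sense of Ref. [11]: the drift vanishes without bias, and the backward speed initially grows with the force.

At $\kappa=\kappa_s(1)$ we have $f_*=1/2$. For this mass, Theorems 1 and 2 show that the supremum of the forces opposed by a stable oscillation is $(\tfrac12+o(1))\beta$. No mass and no other kind of motion can do better. For light particles, $f_*\sim\sqrt{5\kappa}$.

The mechanism is visible in polar coordinates $w_1=\rho e^{i\theta}$, where $\rho$ is the wave amplitude and $\theta$ is the particle's position relative to a crest. A particle that oscillates within one trough drifts with the wave pattern, so $U=\langle\sin\theta/\rho\rangle$. The mean force balance is $U=F+\beta\langle\rho\sin\theta\rangle$. Fast oscillation keeps $\rho$ nearly constant, which gives $U\approx-F/(\beta\rho^2)$. The force shifts the particle toward the forward slope of its trough, the particle raises the surface there, and the trough retreats.

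*Anomalous transport with the Bessel wave form.* For $W=J_0$, Eq. (2) is infinite dimensional and the waves decay in space. Stable unsteady ANM still occurs.

**Theorem 3.** *Let $W=J_0$ and $k>2/5$. There is a $B_0(k)$ such that, for each $B>B_0$ and all sufficiently large $V$, the model with*

$$\kappa=k/V^2,\qquad\beta=BV^4,\qquad F=BV^3$$

*has an exponentially stable oscillating state with $U=-V+O(1)$. This state persists on an open set of $(\kappa,\beta,F)$. At the displayed parameters, every backward steady state is unstable.*

Here the particle oscillates near an inflection point of its wave. The proof reduces its rescaled displacement $y$ to the equation

$$ky'''+y''=B\big[(1+y/2)\,y'-y/2\big],\tag{9}$$

a quadratic jerk equation of the kind studied by Sprott [16]. It then shows that none of the remaining wave modes destabilizes the oscillation.

*Conclusions.* Unsteady ANM of a wave-particle entity does not require tuning to a periodic window. With a sinusoidal wave it occurs for every $\kappa<1$ at high memory, from arbitrarily weak forces up to forces of order $\beta$, and the optimal constant over all masses is $1/2$. It also occurs with the Bessel wave form.

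These results concern locally stable states, and other attractors may coexist with them. We do not determine ensemble averages, numerical values of the thresholds in $\beta$, or the chaotic ANM seen in Ref. [10]. We also leave open whether the Bessel states continue to a state of zero drift at $F=0$.

---

# Supplemental Material

## I. Steady solutions and proof of Theorem 1

A steady state of Eq. (3) with velocity $u$ satisfies $F=u(1-\omega)$, where $\omega=\beta/(1+u^2)$. Its characteristic polynomial [10] is

$$\kappa\lambda^3+(2\kappa+1)\lambda^2+[\kappa(1+u^2)+2-\omega]\lambda+1+u^2+\beta-2\omega .$$

The second Hurwitz determinant is $2\kappa^2(1+u^2)+4\kappa+2-\omega-\kappa\beta$. If $u<0<F$, then $\omega>1$ and $1+u^2<\beta$. The determinant is then less than $1+4\kappa-\kappa(1-2\kappa)\beta$, which gives the stated instability.

For Theorem 1 we use averaged balance laws, as in bounds on heat transport in the Lorenz system [17]. Equation (2) gives $d|w_1|/dt\le1-|w_1|$, so all solutions are bounded in forward time. Take any sequence of averaging times along which all moments of degree at most two converge, and put $U=\langle X\rangle$ and $z=\langle Z\rangle$. Averaging the derivatives of $X$, $Z$, $X^2$ and $Y^2+Z^2$ gives

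$$\langle Y-X\rangle=-F,\quad\langle XY\rangle=z,\quad\langle X^2\rangle=z+FU,\quad\langle Y^2+Z^2\rangle=\beta z.$$

Since $\langle Z^2\rangle\ge z^2$,

$$F^2\le\langle(Y-X)^2\rangle\le(\beta-1)z-z^2+FU\le\tfrac14(\beta-1)^2+FU.\qquad\blacksquare$$

## II. Averaging with volume contraction

Consider an analytic flow in $\mathbb R^3$ that depends analytically on $\epsilon$ and has constant divergence $-d\epsilon$, with $d>0$. Suppose that at $\epsilon=0$ a region is filled by closed orbits of period $T$, labeled by two first integrals $\mathbf I$ that are coordinates on a cross section. Let $\epsilon\,\mathbf g(\mathbf I)$ be the average of $\dot{\mathbf I}$ over such an orbit, to first order. On compact sets the return map is analytic and equals

$$P(\mathbf I)=\mathbf I+\epsilon T\mathbf g(\mathbf I)+O(\epsilon^2).$$

**Lemma 1.** *For small $\epsilon>0$ the following hold.*

*(a) A zero of $\mathbf g$ with $\det D\mathbf g>0$ continues analytically to a locally unique periodic orbit. Its two nontrivial Floquet multipliers lie inside the unit circle.*

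*(b) If $\mathbf g$ is nonzero on the boundary of a rectangle and has winding number $+1$ there, then $P$ has an asymptotically stable fixed point in the rectangle.*

*Proof.* At a fixed point the multipliers $\Lambda_{1,2}$ are close to $1$, and Liouville's formula gives $\Lambda_1\Lambda_2<1$. If $\det(DP-1)=(\Lambda_1-1)(\Lambda_2-1)>0$, the multipliers are either complex conjugate or real and on the same side of $1$. In both cases $|\Lambda_{1,2}|<1$. Part (a) now follows from the implicit function theorem applied to $(P-\mathrm{id})/\epsilon$.

For (b), note that $DP\ne1$ at each fixed point. By analyticity, the fixed points nearby form either a single point or a regular arc. Nonisolated fixed points would therefore form a closed curve. Its orbits would sweep out an invariant torus enclosing an invariant region of positive volume, contradicting contraction.

So there are finitely many fixed points, and one has positive index. At this point $\det(DP-1)\ge0$, and the positive case was settled above. If the determinant vanishes, one multiplier is $1$ and the other lies in $(0,1)$. Positive index then means that $P$ moves points toward the fixed point from both sides of its one-dimensional center manifold. This gives asymptotic stability. $\blacksquare$

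Winding numbers and the sign of $\det D\mathbf g$ at a zero do not change if we relabel orbits preserving orientation, multiply a component of $\mathbf g$ by a positive function, or add a multiple of one component to the other.

## III. Proof of Theorem 2

### A. The function $\kappa_s$

On $(0,2\pi)$ put $A(\varphi)=(\varphi-\sin\varphi)/(1-\cos\varphi)$ and $t(\varphi)=\cot(\varphi/2)$. Then

$$A'=1-At,\qquad(\varphi t)'=-A,\qquad A+t=\frac{\varphi}{1-\cos\varphi}.$$

We have $A'>0$. This is clear for $\varphi\ge\pi$, and for $\varphi<\pi$ it is equivalent to $\varphi<2\tan(\varphi/2)$. So $A$ increases from $0$ to $\infty$, and $A(M)=1/u$. Substituting $\varphi=Mz$ in Eq. (5) gives

$$\frac1{\kappa_s}-1=\frac{\int_0^1zH^{-1/2}dz}{\int_0^1H^{1/2}dz},\qquad H=\frac{(1-\cos\varphi)\,[A(M)-A(\varphi)]}{M}.$$

At fixed $z$,

$$\begin{aligned}\frac{M^2\,\partial_MH}{1-\cos\varphi}&=A(M)[\varphi t(\varphi)-Mt(M)]+[M-A(M)]-[\varphi-A(\varphi)]\\&=\int_\varphi^MA(s)\,[A(M)+t(s)]\,ds>0,\end{aligned}$$

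because $t(s)\ge t(M)$. Hence $\kappa_s$ increases with $M$ and decreases with $u$. As $u\to0$, $H\to\infty$ monotonically, so $\kappa_s\to1$. As $u\to\infty$, $M\sim3/u$ and $H\sim M^2z^2(1-z)/6$, so $\kappa_s\sim1/(5u^2)$.

### B. The averaged equations

Put $\epsilon=\beta^{-1/2}$, $f=F/\beta$, $\xi=\epsilon X$ and $w_1=\rho e^{i\theta}$. In the time $t/\epsilon$, Eq. (3) becomes

$$\kappa\xi'=\rho\sin\theta+f-\epsilon\xi,\qquad\theta'=\xi-\epsilon\frac{\sin\theta}\rho,\qquad\rho'=\epsilon(\cos\theta-\rho).\tag{S1}$$

In Cartesian variables the divergence is $-\epsilon(2+1/\kappa)$. At $\epsilon=0$ the system is a tilted pendulum, with integrals $\rho$ and $\mathcal E=\kappa\xi^2/2+\rho\cos\theta-f\theta$. For $\epsilon>0$,

$$\mathcal E'=\epsilon\big[1-\xi^2+(f/\rho)\sin\theta-\rho\cos\theta\big].$$

Let $|f|<\rho$ and $\alpha=\arcsin(f/\rho)$. Consider the closed pendulum orbits around $\theta=\pi+\alpha$. On each of them $\langle\sin\theta\rangle=-\sin\alpha$. Define

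$$c=\langle\cos\theta\rangle,\qquad v=\kappa\langle\xi^2\rangle/\rho,\qquad D=\cos^2\alpha-c^2.$$

Here $D$ is the variance of $e^{i\theta}$, so $D>0$. The averaged rates of $\rho$ and $\mathcal E$ are $g_1$ and $g_2+cg_1$, where

$$g_1=c-\rho,\qquad g_2=D-\rho v/\kappa.\tag{S2}$$

On a periodic orbit of Eq. (S1) near one of these pendulum orbits, $\theta$ has no net winding. Therefore

$$U=\langle\sin\theta/\rho\rangle=-f/\rho^2+O(\epsilon),\tag{S3}$$

where the first equality is exact when the average is taken along the true orbit.

### C. Weak forces

At $f=0$ the relevant zero of Eq. (S2) is the orbit of Refs. [12–14]. We include a short proof of the nondegeneracy we need.

Put $h=\mathcal E/\rho=2m-1\in(-1,1)$. Then $c=1-2E(m)/K(m)$ and $v=2(h-c)>0$. The differentiation formulas for $E$ and $K$ give

$$\frac{dc}{dh}=\frac{1-2hc+c^2}{2(1-h^2)}>0.$$

Zeros of Eq. (S2) satisfy $\rho=c>0$ and $\kappa=\hat\kappa(h):=2c(h-c)/(1-c^2)$. Differentiating,

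$$\hat\kappa'(h)=\frac{h(1+6c^2+c^4)-4c^3-4ch^2}{(1-c^2)^2(1-h^2)}.$$

For fixed $c\in(0,1)$ the numerator is concave in $h$. It equals $c(1-c^2)^2$ at $h=c$ and $(1-c)^4$ at $h=1$. Since $c<h<1$, it follows that $\hat\kappa'>0$.

Moreover, $\hat\kappa=0$ at $c=0$. As $h\to1$, $1-c$ is of order $1/|\ln(1-h)|$, so $\hat\kappa\to1$. Equation (8) thus has a unique solution. At that solution,

$$\frac{\partial(g_1,g_2)}{\partial(\rho,h)}=\frac{D\hat\kappa'}{\kappa}>0.$$

Lemma 1(a), with $f$ as a parameter, gives stable orbits for $|f|\le f_0$ and small $\epsilon>0$. By Eq. (S3), their drift $U(f,\epsilon)$ is analytic near $(0,0)$. The symmetry $(\xi,\theta,f)\mapsto(-\xi,2\pi-\theta,-f)$ and local uniqueness make $U$ odd in $f$. So $U/f$ is analytic and even in $f$, and it equals $-1/c^2$ at $(0,0)$. This proves Eq. (7). After reducing $f_0$, it also gives $U<0$ for all $0<f\le f_0$ and all small $\epsilon$.

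### D. Strong forces

Let $f\in[f_0,f_1]$, and write $f=u/(1+u^2)$ with $0<u<1$. By Sec. III A, the condition $f<f_*(\kappa)$ is equivalent to

$$\kappa_s(1/u)<\kappa<\kappa_s(u).\tag{S4}$$

Put $\rho_+=(1+u^2)^{-1/2}$ and $\rho_-=u\rho_+>f$. Then $\cos\alpha=\rho$ at $\rho=\rho_\pm$, and $\cos\alpha>\rho$ in between. Also $\tan\alpha=u$ at $\rho_+$ and $\tan\alpha=1/u$ at $\rho_-$.

Label orbits by $\rho\in[\rho_-,\rho_+]$ and by their energy $\sigma$, rescaled so that $\sigma=0$ at the bottom of the well and $\sigma=1$ on the separatrix. The separatrix is a loop through the saddle $\theta=2\pi-\alpha$. Along it, with $\varphi=2\pi-\alpha-\theta$,

$$\frac{\kappa\xi^2}{2\rho}=\cos\alpha\;G_{\tan\alpha}(\varphi),\qquad\cos\alpha-\cos\theta=\cos\alpha\,\big[G_{\tan\alpha}(\varphi)+\varphi\tan\alpha\big].$$

As $\sigma\to1$ the period diverges. The time integrals of these two quantities converge to their separatrix values, because both vanish at the hyperbolic saddle. The time element on the separatrix is proportional to $G_{\tan\alpha}^{-1/2}d\varphi$. Hence, uniformly in $\rho$,

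$$c\to\cos\alpha,\qquad\frac{v}{\cos\alpha-c}\to2\kappa_s(\tan\alpha),\qquad\frac{g_2}{D}\to1-\frac{\rho}{\cos\alpha}\,\frac{\kappa_s(\tan\alpha)}{\kappa}.\tag{S5}$$

Take the rectangle $[\rho_-,\rho_+]\times[\sigma_0,\sigma_1]$, with $\sigma_0$ near $0$ and $\sigma_1$ near $1$.

- On the vertical sides, $D>0$ gives $c<\cos\alpha=\rho$, so $g_1<0$.
- On the bottom, $c$ is close to $-\cos\alpha$, so $g_1<0$.
- On the top, Eqs. (S4) and (S5) give $g_2<0$ in a fixed neighborhood of $\rho_+$ and $g_2>0$ in a fixed neighborhood of $\rho_-$. On the rest of the top, $g_1>0$ once $\sigma_1$ is close enough to $1$.

Going counterclockwise around the rectangle, $(g_1,g_2)$ lies successively in the left, lower, right, upper and left half-planes. Its winding number is $+1$. Lemma 1(b) gives a stable orbit, and Eq. (S3) gives

$$-1/u+O(\epsilon)\le U\le-u+O(\epsilon).$$

Thus $U<0$ for small $\epsilon$. The same rectangle works for nearby $f$, so compactness gives one threshold $\beta_0$ for all $f\in[f_0,f_1]$. $\blacksquare$

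## IV. Proof of Theorem 3

### A. A stable cycle of the jerk equation

**Lemma 2.** *For $k>2/5$ and all large $B$, Eq. (9) has a nonconstant periodic solution $y_0$ whose two nontrivial multipliers lie inside the unit circle.*

*Proof.* Put $Q=1+y/2$ and $\epsilon=B^{-1/2}$, and multiply time by $\sqrt B$. Equation (9) is equivalent to

$$k\ddot Q+\epsilon\dot Q=(Q^2-z)/2,\qquad\dot z=\epsilon(Q-1),$$

which has divergence $-\epsilon/k$. The energy $\mathcal E=k\dot Q^2/2+zQ/2-Q^3/6$ satisfies $\dot{\mathcal E}=\epsilon[Q(Q-1)/2-\dot Q^2]$.

Write $z=a^2$ with $a>0$, $Q=aq$ and $\mathcal E=a^3h/3$. After a further rescaling of time, the closed orbits at $\epsilon=0$ satisfy

$$\ddot q=(q^2-1)/2,\qquad\dot q^2/2+q/2-q^3/6=h/3,\qquad-1<h<1.$$

Let $c=\langle q\rangle$. Integration by parts gives $\langle q^2\rangle=1$, $2\langle\dot q^2\rangle=c-\langle q^3\rangle$ and $4\langle q\dot q^2\rangle=1-\langle q^4\rangle$. Averaging the energy relation with weights $1$ and $q$ then gives

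$$\langle\dot q^2\rangle=\tfrac25(h-c),\qquad\langle q\dot q^2\rangle=\tfrac27(hc-1).$$

If $T$ is the period, then $\frac d{dh}\big(T\langle q^n\dot q^2\rangle\big)=T\langle q^n\rangle/3$. The cases $n=0,1$ read $(cT)'-hT'=T/6$ and $h(cT)'-T'=cT/6$. It follows that

$$c'=\frac{1-2hc+c^2}{6(1-h^2)}>0.\tag{S6}$$

So $c$ increases from $-1$ to $1$. The averaged rates of $z$ and $\mathcal E$ are

$$g_1=ac-1,\qquad g_2=\frac{a^2-ac}2-\frac{2a^3(h-c)}{5k}.$$

They vanish when $a=1/c>0$ and $5k/4=\ell(h):=(h-c)/[c(1-c^2)]$. As $c\to0^+$, $\ell\to\infty$. As $h\to1$, $1-c$ is of order $1/|\ln(1-h)|$, so $\ell\to1/2$.

Differentiating $h=c+\ell c(1-c^2)$ and using Eq. (S6) gives

$$\ell'=-\frac{\Psi}{6c(1-h^2)},\qquad\Psi=\ell-5+\ell(7+4\ell)c^2.$$

For small $c>0$ we have $\Psi>0$. At a first zero of $\Psi$ we would have $\ell'=0$ and $\Psi'=2\ell(7+4\ell)cc'>0$, which is impossible. Hence $\ell'<0$ throughout.

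Each $k>2/5$ therefore gives one zero. There, $\partial(g_1,g_2)/\partial(a,h)=-2c(a^2-1)\ell'/(5k)>0$, and Lemma 1(a) applies. $\blacksquare$

Averaging Eq. (9) shows that $\langle y_0\rangle=0$.

### B. Existence of the oscillating state

Fix $k$ and $B$ as in Lemma 2. For small $\delta>0$ put

$$\kappa=k\delta^2,\qquad\beta=B\delta^{-4},\qquad t=\delta^2s,\qquad x=\delta\,[y(s)-s],$$

where $y$ has period $T$ and mean zero. The drift is $-1/\delta$, and for now $F$ is an unknown.

Let $\partial=d/ds$, and let $\Pi$ subtract the mean of a periodic function. We compare functions of different periods by rescaling to period one. Differential operators act from $C^2$ to $C^0$. For periodic $\eta$ and $\operatorname{Re}\lambda\ge0$, define

$$\begin{aligned}R_n(\lambda)\eta&=\int_0^\infty W^{(n)}\big(\delta[y(s)-y(s-r)-r]\big)\,e^{-(\lambda+\delta^2)r}\eta(s-r)\,dr\\&=\int(i\nu)^ne^{i\nu\delta y}\,(\partial+\lambda+\delta^2+i\nu\delta)^{-1}\big[e^{-i\nu\delta y}\eta\big]\,d\mu.\end{aligned}\tag{S7}$$

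Equation (1) becomes

$$ky''+y'-1=\delta F-B\delta^{-1}R_1(0)1.\tag{S8}$$

Split $(\partial+a)^{-1}=a^{-1}\langle\,\cdot\,\rangle+S(a)$. The operator $S(a)$ annihilates constants and is analytic near $a=0$. The first term contributes to $R_n$ the operator

$$\mathcal P_n(\lambda)\eta=\sum_{j\ge0}\frac{\delta^{j-1}}{j!}\,I_{n+j}(p)\,\big\langle[y(s)-y(\cdot)]^j\,\eta(\cdot)\big\rangle,\tag{S9}$$

where

$$p=\delta+\frac\lambda\delta,\qquad I_n(p)=\int\frac{(i\nu)^n}{p+i\nu}\,d\mu.$$

For $W=J_0$ we have $I_0=(1+p^2)^{-1/2}$, $W''(0)=-1/2$, and

$$I_{n+1}=W^{(n)}(0)-pI_n,\qquad\phi(p):=-I_2(p)=\frac{p}{\sqrt{1+p^2}\,\big(\sqrt{1+p^2}+p\big)}.\tag{S10}$$

In particular, $I_1(\delta)$, $\phi(\delta)/\delta$ and $-2I_3(\delta)$ all equal $1+O(\delta)$. For $n\ge1$ and $\operatorname{Re}p\ge\delta$,

$$|I_n(\delta)|\le1,\qquad|I_n(p)|\le1\ \text{ if }|p|\ge2,\qquad|I_n(p)|\le C\delta^{-2/3}.\tag{S11}$$

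The last bound follows from Hölder's inequality, since the density of $\mu$ lies in $L^{3/2}$.

Expanding Eqs. (S7) and (S9) gives

$$\delta^{-1}R_1(0)1=\delta^{-2}I_1(\delta)-y-\tfrac14\big(y^2+\langle y^2\rangle\big)+\tfrac12S(0)y+O(\delta).$$

The remainder estimate also holds for first derivatives in $(y,T)$. The mean-zero part of Eq. (S8) is therefore

$$ky''+y'-B\big[y+\tfrac14\Pi y^2-\tfrac12S(0)y\big]=O(\delta).\tag{S12}$$

At $\delta=0$ this is the integral of Eq. (9), so $y_0$ solves it.

Define

$$L(\lambda)=k(\partial+\lambda)^2+(\partial+\lambda)-B(1+y_0/2)+\tfrac B2S(\lambda).$$

Fix the phase by taking variations $\psi$ that are $L^2$-orthogonal to $1$ and $y_0'$. The linearization of the limiting equation in the logarithm of the frequency and in $y$ is

$$\mathcal A(b,\psi)=\Pi\big[b\,L'(0)y_0'+L(0)\psi\big].$$

As a map into mean-zero functions, $\mathcal A$ is Fredholm of index zero. If $\mathcal A(b,\psi)=0$, differentiating in $s$ and using $L(0)y_0'=0$ shows that $bsy_0'+\psi$ solves the variational equation of Eq. (9). The multiplier $1$ is simple by Lemma 2, so $b=0$ and $\psi=0$. Thus $\mathcal A$ is invertible.

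The contraction mapping theorem now gives a solution $y=y_0+O(\delta)$ of Eq. (S12), whose period is within $O(\delta)$ of that of $y_0$. The mean of Eq. (S8) determines the force:

$$F=\beta\delta\,[1+O(\delta)].\tag{S13}$$

### C. Linear stability analysis

Equation (2) is a smooth differential equation on the Banach space of pairs $(X,w)$ with $w\in C[-1,1]$ and $w_{-\nu}=\overline{w_\nu}$. We use the standard criterion [18]. Suppose that $1$ is an algebraically simple eigenvalue of the monodromy operator, and that the rest of its spectrum lies in a disc of radius less than $1$. Then the periodic orbit is exponentially orbitally stable and persists under small changes of parameters.

The linearization of Eq. (2) differs from multiplication by $-1+i\nu X$ by an operator of finite rank. By Duhamel's formula, the monodromy operator is a compact perturbation of an operator of norm less than $1$. Only eigenvalues of finite multiplicity can therefore violate the criterion.

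Consider a linearized solution that grows at most polynomially in the past. Its wave component is determined by its velocity component through the memory integral. Any antiderivative $\zeta$ of the velocity component then solves the linearization of Eq. (1).

An eigenvalue $e^{\lambda T}\neq1$ with $\operatorname{Re}\lambda\ge0$ and $|\operatorname{Im}\lambda|\le\pi/T$ gives $\zeta=e^{\lambda s}\eta$, with $\eta\ne0$ periodic and $\Delta(\lambda)\eta=0$. Here

$$\Delta(\lambda)\eta=k(\partial+\lambda)^2\eta+(\partial+\lambda)\eta+B\,[R_2(0)1]\,\eta-BR_2(\lambda)\eta,$$

and Eqs. (S7) and (S9) give $R_2(0)1=-1-y_0/2+O(\delta)$. Translation invariance in space and time gives the exact identities $\Delta(0)1=\Delta(0)y'=0$.

If the eigenvalue $1$ is not simple, there is instead a solution $\zeta=s(a+by')+\eta$ outside the span of $1$ and $y'$. It satisfies

$$\Delta'(0)(a+by')+\Delta(0)\eta=0.\tag{S14}$$

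We count this possibility as $\lambda=0$. Suppose the criterion fails along a sequence $\delta\to0$. After passing to a subsequence, there are three cases.

**Case 1: $\operatorname{Re}\lambda\to\infty$.** The last two terms of $\Delta$ remain bounded, while the inverse of $k(\partial+\lambda)^2+(\partial+\lambda)$ tends to zero as an operator on $C^0$. So $\Delta(\lambda)$ is injective, a contradiction.

**Case 2: $\lambda\to\lambda_0\ne0$.** By Eq. (S7), $R_2(\lambda)\to-\frac12(\partial+\lambda_0)^{-1}$. Applying $\partial+\lambda_0$ to the limit of $\Delta$ gives the Floquet operator of Eq. (9), which is injective by Lemma 2. The limit of $\Delta$ has index zero and is therefore invertible. So is $\Delta(\lambda)$ for small $\delta$, again a contradiction.

**Case 3: $\lambda\to0$.** This case contains the slow wave modes. We first divide out the two neutral modes. Put

$$D_1=\frac{\Delta(\lambda)-\Delta(0)}{\lambda}\,1,\qquad D_2=\frac{\Delta(\lambda)-\Delta(0)}{\lambda}\,y',$$

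with quotients read as derivatives at $\lambda=0$. Decompose $\eta$ along $1$, $y'$ and a function $\psi$ orthogonal to $1$ and $y_0'$. Both $\Delta(\lambda)\eta=0$ and Eq. (S14) then give a nontrivial solution of

$$aD_1+bD_2+\Delta(\lambda)\psi=0.\tag{S15}$$

By Eq. (S7), $\Delta(\lambda)=L(\lambda)-B\mathcal P_2(\lambda)+O(\delta)$. The remainder is analytic and $O(\delta)$ on a fixed disc around $\lambda=0$, so its difference quotient is also $O(\delta)$. Put $\varrho=|\lambda|+\delta^2\to0$, and note that $\delta|p|\le\varrho$. We estimate the three terms of Eq. (S15).

*The term $D_2$.* Every function $[y(s)-y(\cdot)]^jy'(\cdot)$ has mean zero, so $\mathcal P_2(\lambda)y'=0$ exactly. Hence $D_2=L'(0)y_0'+o(1)$.

*The term $\Delta(\lambda)\psi$.* Since $\langle\psi\rangle=0$, Eqs. (S9) and (S11) give

$$\Delta(\lambda)\psi=L(0)\psi+BI_3(p)\langle y\psi\rangle+O\big(|\lambda|+\delta^{1/3}\big)\|\psi\|.$$

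*The term $D_1$.* We have

$$D_1=O(1)-B\sum_{j\ge0}\frac{e_j}{j!}\big\langle[y(s)-y(\cdot)]^j\big\rangle,\qquad e_j=\delta^{j-1}\,\frac{I_{j+2}(p)-I_{j+2}(\delta)}\lambda.$$

Equation (S10) gives $e_{j+1}=-\delta p\,e_j-\delta^{j-1}I_{j+2}(\delta)$. The last term has modulus at most $1$, including when $j=0$. So $|e_j|\le\varrho|e_0|+2$ for all $j\ge1$ once $\varrho\le1/2$.

Next, $|e_0|=\delta^{-2}|\phi(p)-\phi(\delta)|/|p-\delta|$. Because $\phi'(0)=1$, we have $|e_0|\ge\delta^{-2}/2$ when $|p|\le p_0$, for a small fixed $p_0$. When $|p|\ge p_0$, Eq. (S10) gives

$$|\phi(p)|\ge\frac{|p|}{2(1+|p|)^2}\ge\frac{C_1}{|p|},\qquad\phi(\delta)\le\delta\le\frac{\varrho}{|p|},$$

so $|e_0|\ge C_2/(\delta|p|)^2\ge C_2/\varrho^2$, with positive constants $C_1,C_2$. In either range $1/|e_0|=O(\varrho)$. Therefore

$$D_1=-Be_0\,[1+O(\varrho)]$$

uniformly in $s$.

If $b=0$ and $\psi=0$, this forces $a=0$. We may thus normalize $|b|+\|\psi\|=1$. With $\tilde a=-Be_0a$, Eq. (S15) becomes

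$$\tilde a\,[1+O(\varrho)]+BI_3(p)\langle y\psi\rangle+bL'(0)y_0'+L(0)\psi=o(1).\tag{S16}$$

Taking the mean gives $|\tilde a|\le C(1+|I_3(p)|)$. If $|p|\ge2$, then $\tilde a$ is bounded by Eq. (S11). If $|p|\le2$, then $\varrho=O(\delta)$ and $\tilde a=O(\delta^{-2/3})$. In both cases $\tilde a\varrho\to0$.

Applying $\Pi$ to Eq. (S16) removes the constant terms and leaves $\mathcal A(b,\psi)=o(1)$. This contradicts the invertibility of $\mathcal A$. All three cases are excluded, so the oscillating state is exponentially stable for small $\delta$.

### D. Choice of force and instability of steady walking

The construction is continuous and locally uniform in $(k,B)$. Fix $\kappa=k/V^2$ and $\beta=BV^4$, and let $1/\delta$ range over $[V-C,V+C]$. For a large fixed $C$, Eq. (S13) shows that the force passes through $\beta/V=BV^3$. At that point $U=-V+O(1)$.

Finally, a steady state of velocity $-u<0$ satisfies $F+u=\beta I_1(1/u)/u$. Since $I_1<1$, we have $u<\beta/F=V$. In the original time, its nonzero growth rates are the nonzero roots of

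$$\kappa\lambda^2+\lambda-\frac\beta u\Big[\phi\Big(\frac1u\Big)-\phi\Big(\frac{1+\lambda}u\Big)\Big].\tag{S17}$$

By Eq. (S10), $\phi(p)\le1/(2p)$ for $p>0$, and

$$\frac{\phi(1/u)}u=\frac1{\sqrt{1+u^2}\,\big(1+\sqrt{1+u^2}\big)}\ge\frac{1-o(1)}{V^2}.$$

At $\lambda=V^2$, expression (S17) is therefore at most $V^2[k+1-B/2+o(1)]$. This is negative when $B>2(k+1)$. The expression is positive for large $\lambda$, so it has a positive root and the steady state is unstable. $\blacksquare$
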